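\documentclass[12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{nb}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\const}{\mathsf{const}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\mult}{\mathsf{mult}}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\lnorm{\llbracket}{\rrbracket}

\title[Contractivity by the first derivative test]
{Contractivity for the solvable coagulation kernels by the first
derivative test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ca\~nizo, Lods and Throm that,
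in self-similar variables, coagulation with kernel $2$, $x+y$ or $xy$
contracts weighted Laplace norms at an exponential rate. For the
constant kernel the estimate is the sign of a time derivative. For the
other two it follows from the first derivative test at a single point.
No characteristics, Duhamel formula or Gronwall lemma are needed. The
proof also covers the endpoint exponent and initial data with
infinitely many clusters.
\end{abstract}

\maketitle

\section{Introduction}

When clusters of sizes $x$ and $y$ merge at rate $K(x,y)$, their size
distribution $n(t,x)\geq0$ obeys Smoluchowski's coagulation equation.
In weak form, it reads
\begin{multline}\label{eq:Smol}
\frac{\mathrm d}{\mathrm dt}\int_0^\infty\varphi(x)\,n(t,x)\dd x\\
=\frac12\int_0^\infty\!\!\int_0^\infty K(x,y)
\bigl[\varphi(x+y)-\varphi(x)-\varphi(y)\bigr]n(t,x)\,n(t,y)\dd x\dd y .
\end{multline}
This note deals with the three \emph{solvable kernels} $K=2$, $K=x+y$
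and $K=xy$, whose degrees of homogeneity are $\gamma=0,1,2$.

Ca\~nizo, Lods and Throm \cite{CLT} proved that for these kernels any two
normalised solutions, once rescaled, approach each other exponentially
fast in a weighted supremum norm of their Laplace transforms, with
prefactor one. Our purpose is to give a simpler proof of this result.

The long-time behaviour for these kernels has been studied extensively.
Menon and Pego characterised the domains of attraction of the
self-similar solutions \cite{MP04} and proved uniform convergence of
weighted densities \cite{MP06}. Rates were obtained in \cite{CMM} for
the constant kernel and in \cite{Sri} for all three. The norms of
\cite{CLT} are modelled on the Fourier metrics of kinetic theory
\cite{CT}, and the proof given there is the simplest one we know of. It
works with the equation in self-similar variables. For $K=2$ it uses a
dilation semigroup, Duhamel's formula and Gronwall's lemma. For $K=x+y$
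it introduces the characteristic flow of one solution, represents the
difference of two solutions along that flow, and then estimates the
flow. Characteristics are also the main tool in \cite{MP04,MP06,Sri}.

\medskip
We now fix the setting. For $\lambda>0$ write
\begin{gather*}
M_k[f]=\int_0^\infty x^kf(x)\dd x,\qquad
\Lap[f](\lambda)=\int_0^\infty e^{-\lambda x}f(x)\dd x,\\
\B[f](\lambda)=\int_0^\infty(1-e^{-\lambda x})f(x)\dd x .
\end{gather*}
By a solution we mean a nonnegative weak solution as in
\cite[Section~2]{MP04}, normalised by $M_\gamma[n(0)]=1$. It is defined
for all $t\geq0$ if $\gamma=0,1$, and for $0\leq t<1$, that is, until
gelation, if $\gamma=2$. Measures are allowed, although we use the
notation of densities. Put
\[
N(t,\cdot)=\B[n(t)]\quad\text{if }\gamma=0,1,\qquad
N(t,\cdot)=\B[xn(t)]\quad\text{if }\gamma=2 .
\]
We start from the same classical facts as \cite{CLT}, see
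\cite[Section~2]{MP04}: the function $N$ is $C^1$ in $(t,\lambda)$ for
$\lambda>0$, and
\begin{align}
K&=2: & \partial_tN&=-N^2, & M_0[n(t)]&=(1+t)^{-1},\label{eq:N:const}\\
K&=x+y: & \partial_tN&=N\partial_\lambda N-N, & M_1[n(t)]&=1,
\label{eq:N:add}\\
K&=xy: & \partial_tN&=N\partial_\lambda N, & M_2[n(t)]&=(1-t)^{-1}.
\label{eq:N:mult}
\end{align}
These identities are instances of \eqref{eq:Smol}. The moments come
from $\varphi=x^\gamma$. For $\varphi=\theta:=1-e^{-\lambda x}$ the
bracket in \eqref{eq:Smol} is $-\theta(x)\theta(y)$, which gives the
first two equations for $N$. For $\varphi=x\theta$ it is
$xe^{-\lambda x}\theta(y)+ye^{-\lambda y}\theta(x)$, which gives the
third.

The self-similar rescaling of $n$ is defined for $\tau\geq0$ by
\begin{align}
K&=2: & g(\tau,z)&=e^{2\tau}\,n(e^\tau-1,e^\tau z),\label{eq:g:const}\\
K&=x+y: & g(\tau,z)&=e^{2\tau}\,n(\tau/2,e^\tau z),\label{eq:g:add}\\
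K&=xy: & g(\tau,z)&=e^{5\tau/2}\,n(1-e^{-\tau/2},e^\tau z).
\label{eq:g:mult}
\end{align}
The last of these is the rescaling that the proof in \cite{CLT} uses.
The formula displayed in the introduction of that paper is different
and has to be corrected; see Remark~\ref{rem:scaling}.

Following \cite{CLT}, set
$\lnorm{F}_\kappa=\sup_{\lambda>0}\lambda^{-\kappa}|F(\lambda)|
\in[0,\infty]$ and
\[
\norm{f}_{\const,\kappa}=\lnorm{\Lap[f]}_\kappa,\qquad
\norm{f}_{\add,\kappa}=\lnorm{\B[f]}_\kappa,\qquad
\norm{f}_{\mult,\kappa}=\lnorm{\B[xf]}_\kappa .
\]
Directly from the definition,
\begin{equation}\label{eq:scale}
\lnorm{e^\tau F(e^{-\tau}\,\cdot\,)}_\kappa
=e^{(1-\kappa)\tau}\lnorm{F}_\kappa .
\end{equation}
The initial data considered in \cite{CLT} satisfy
\begin{equation}\label{eq:H}
f\geq0,\qquad M_\gamma[f]=M_{\gamma+1}[f]=1,\qquad
M_{\gamma+2}[f]<\infty .
\end{equation}
For us, the two higher moments serve only to make the initial distance
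finite.

\begin{prop}\label{prop:finite}
If $f_1$ and $f_2$ satisfy \eqref{eq:H}, then
\begin{align*}
\norm{f_1-f_2}_{\const,\kappa}&\leq M_\kappa[f_1+f_2]<\infty
&&(\gamma=0,\ 1\leq\kappa\leq2),\\
\norm{f_1-f_2}_{\add,\kappa}&\leq M_\kappa[f_1+f_2]<\infty
&&(\gamma=1,\ 2\leq\kappa\leq3),\\
\norm{f_1-f_2}_{\mult,\kappa}&\leq M_{\kappa+1}[f_1+f_2]<\infty
&&(\gamma=2,\ 2\leq\kappa\leq3).
\end{align*}
\end{prop}

\begin{proof}
For $y=\lambda x$ and $\kappa$ in $[1,2]$ and $[2,3]$ respectively,
\[
|e^{-y}-1+y|\leq\min(y,y^2)\leq y^\kappa,\qquad
|e^{-y}-1+y-\tfrac12y^2|\leq\min(y^2,y^3)\leq y^\kappa .
\]
The polynomial terms added here to the kernel of the transform
contribute nothing, because the corresponding moments of $f_1$ and
$f_2$ agree.
\end{proof}

We can now state the three results.

\begin{theo}[\textbf{constant kernel}]\label{thm:const}
Let $n_1,n_2$ be solutions for $K=2$ with $M_0[n_\ell(0)]=1$, and define
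$g_1,g_2$ by \eqref{eq:g:const}. For all $\kappa>1$ and $\tau\geq0$,
\[
\norm{g_1(\tau)-g_2(\tau)}_{\const,\kappa}
\leq e^{-(\kappa-1)\tau}\norm{g_1(0)-g_2(0)}_{\const,\kappa}.
\]
If $n_1(0)$ satisfies \eqref{eq:H} and $\kappa\in(1,2]$, then
$g_1(\tau)$ converges in this norm and at this rate to
$G_\const(z)=e^{-z}$, the only self-similar profile satisfying
\eqref{eq:H}.
\end{theo}

\begin{theo}[\textbf{additive kernel}]\label{thm:add}
Let $n_1,n_2$ be solutions for $K=x+y$ with $M_1[n_\ell(0)]=1$, and
define $g_1,g_2$ by \eqref{eq:g:add}. For all $\kappa>2$ and
$\tau\geq0$,
\[
\norm{g_1(\tau)-g_2(\tau)}_{\add,\kappa}
\leq e^{-(\kappa-2)\tau/2}\norm{g_1(0)-g_2(0)}_{\add,\kappa}.
\]
If $n_1(0)$ satisfies \eqref{eq:H} and $\kappa\in(2,3]$, then
$g_1(\tau)$ converges in this norm and at this rate to
$G_\add(z)=(2\pi)^{-1/2}z^{-3/2}e^{-z/2}$, the only self-similar profile
satisfying \eqref{eq:H}.
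\end{theo}

\begin{theo}[\textbf{multiplicative kernel}]\label{thm:mult}
Let $n_1,n_2$ be solutions for $K=xy$ with $M_2[n_\ell(0)]=1$, and
define $g_1,g_2$ by \eqref{eq:g:mult}. For all $\kappa>2$ and
$\tau\geq0$,
\[
\norm{g_1(\tau)-g_2(\tau)}_{\mult,\kappa}
\leq e^{-(\kappa-2)\tau/2}\norm{g_1(0)-g_2(0)}_{\mult,\kappa}.
\]
If $n_1(0)$ satisfies \eqref{eq:H} and $\kappa\in(2,3]$, then
$g_1(\tau)$ converges in this norm and at this rate to
$G_\mult(z)=(2\pi)^{-1/2}z^{-5/2}e^{-z/2}$, the only self-similar profile
satisfying \eqref{eq:H}.
\end{theo}

These statements contain the three theorems of \cite{CLT}, with the same
constants. There the data are integrable and satisfy \eqref{eq:H}, and
$\kappa$ lies in $(1,2]$, $(2,3)$ and $(2,3)$ respectively.

In each theorem the last sentence follows from the inequality. Indeed,
$G$ satisfies \eqref{eq:H} and is the initial value of the classical
self-similar solution, whose rescaling equals $G$ for all $\tau$
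\cite[Section~1]{MP06}. (The corresponding functions $N$ are
\[
\frac{\lambda}{1+(1+t)\lambda},\qquad
e^{-2t}\bigl(\sqrt{1+2e^{2t}\lambda}-1\bigr),\qquad
\sqrt{(1-t)^2+2\lambda}-(1-t),
\]
and \eqref{eq:N:const}--\eqref{eq:N:mult} can be checked by
substitution.) Taking this solution as $n_2$ and using
Proposition~\ref{prop:finite} gives the convergence. If $g_1$ is also
independent of $\tau$, its distance to $G$ is therefore zero, and
$g_1=G$ because the transforms are injective.

\medskip
To prove the inequalities we stay in the original variables and rescale
only at the end, by \eqref{eq:scale}. For $K=2$, the quantity
$|N_1-N_2|$ is nonincreasing in time. For $K=x+y$, it cannot cross any
positive multiple of $(e^t\lambda)^\kappa$ from below. This is seen by
looking at one point, so no representation of $N_1-N_2$ is needed. Nor
do we need to know beforehand that the norm is finite at positive times,
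or how any moment other than $M_\gamma$ evolves.

Examining a point of maximum is the textbook proof of the maximum
principle. For Bernstein transforms of coagulation--fragmentation
equations, comparison arguments were used by Degond, Liu and Pego
\cite{DLP} and by Tran and Van \cite{TV}. Equation \eqref{eq:w} below and
the non-strict form of the bounds \eqref{eq:bounds} appear, rescaled, in
\cite{CLT}. The passage from $xy$ to $x+y$ is classical
\cite{Dra,MP04} and is used in \cite{CLT} too. What we add is the
observation that a power-law barrier gives the exact contraction
constant and replaces the rest of the argument.

\subsection{Organization of the paper}
Sections~\ref{sec:const}, \ref{sec:add} and~\ref{sec:mult} establish the
three inequalities in turn. Throughout, $N_\ell$ is the transform
associated with $n_\ell$, and $w=N_1-N_2$.

\section{Proof for the constant kernel}\label{sec:const}

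\begin{proof}[Proof of Theorem~\ref{thm:const}]
By \eqref{eq:N:const},
\[
\partial_t(w^2)=-2(N_1+N_2)\,w^2\leq0,
\]
so $\lnorm{w(t)}_\kappa\leq\lnorm{w(0)}_\kappa$. Since $g_1(\tau)$ and
$g_2(\tau)$ have the same integral,
\[
\Lap[g_1(\tau)-g_2(\tau)]=-\B[g_1(\tau)-g_2(\tau)]
=-e^\tau w(e^\tau-1,e^{-\tau}\,\cdot\,),
\]
and \eqref{eq:scale} gives the result.
\end{proof}

\section{Proof for the additive kernel}\label{sec:add}

\begin{proof}[Proof of Theorem~\ref{thm:add}]
Both solutions have mass one, so for $\lambda>0$
\begin{equation}\label{eq:bounds}
0\leq N_\ell\leq\lambda,\qquad \partial_\lambda N_\ell<1,
\end{equation}
because $0\leq1-e^{-\lambda x}\leq\lambda x$ and $xe^{-\lambda x}<x$. By
\eqref{eq:N:add},
\begin{equation}\label{eq:w}
\partial_tw=N_1\,\partial_\lambda w-(1-\partial_\lambda N_2)\,w .
\end{equation}
We may assume that $\lnorm{w(0)}_\kappa<\infty$. Fix
$D>\lnorm{w(0)}_\kappa$ and set $P(t,\lambda)=D(e^t\lambda)^\kappa$. We
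claim that $w\leq P$.

Otherwise $w-P$ takes a value $\delta>0$ in some strip
$[0,T]\times(0,\infty)$. Since $w-P\leq\lambda-D\lambda^\kappa$ and
$\kappa>1$, the part of the strip where $w-P\geq\delta$ is compact. So
$w-P$ attains a positive maximum over the strip, and by the choice of
$D$ it does so at a time $t>0$. At that point $w>0$,
$\partial_\lambda w=\partial_\lambda P>0$ and
$\partial_tw\geq\partial_tP$. Then \eqref{eq:w} and \eqref{eq:bounds}
give
\[
\partial_tP\leq\partial_tw<N_1\,\partial_\lambda P
\leq\lambda\,\partial_\lambda P=\partial_tP,
\]
a contradiction.

Exchanging the two solutions and letting
$D\downarrow\lnorm{w(0)}_\kappa$, we get
\begin{equation}\label{eq:growth}
\lnorm{w(t)}_\kappa\leq e^{\kappa t}\lnorm{w(0)}_\kappa .
\end{equation}
Finally, \eqref{eq:g:add} means that
\begin{equation}\label{eq:Bg}
\B[g_\ell(\tau)]=e^\tau N_\ell(\tau/2,e^{-\tau}\,\cdot\,).
\end{equation}
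By \eqref{eq:scale} and \eqref{eq:growth}, the inequality holds with the
factor $e^{(1-\kappa)\tau}e^{\kappa\tau/2}=e^{-(\kappa-2)\tau/2}$.
\end{proof}

\section{Proof for the multiplicative kernel}\label{sec:mult}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
For $s\geq0$ set
$\widetilde N_\ell(s,\lambda)=e^{-s}N_\ell(1-e^{-s},\lambda)$. This is
the transform $\B$ of $e^{-s}x\,n_\ell(1-e^{-s},x)$, which has mass one
by \eqref{eq:N:mult}. Hence $\widetilde N_\ell$ satisfies
\eqref{eq:bounds}. Moreover, \eqref{eq:N:mult} and \eqref{eq:g:mult}
give
\[
\partial_s\widetilde N_\ell
=\widetilde N_\ell\,\partial_\lambda\widetilde N_\ell-\widetilde N_\ell,
\qquad
\B[zg_\ell(\tau)]
=e^\tau\widetilde N_\ell(\tau/2,e^{-\tau}\,\cdot\,).
\]
These are the equation in \eqref{eq:N:add} and the identity
\eqref{eq:Bg}. Section~\ref{sec:add} used nothing else, so its
conclusion holds with $zg_\ell$ in place of $g_\ell$.
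\end{proof}

\begin{nb}\label{rem:scaling}
The proof in \cite{CLT} rests on the relation $zg_\mult=g_\add$, which
amounts to \eqref{eq:g:mult}. It ends with the rate $(1-t)^{\kappa-2}$
in the original time, which is the rate in Theorem~\ref{thm:mult}. Up to
the parametrisation of time, \eqref{eq:g:mult} is also the rescaling of
\cite{MP06,Sri}. However, the statement in the arXiv version of
\cite{CLT} refers to
\[
h(\tau,z)=e^{2\tau}n(1-e^{-\tau},e^\tau z),
\]
and with $h$ in place of $g$ it is false.

To see this, take two integrable data satisfying \eqref{eq:H} whose
fourth moments differ by $\Delta\neq0$. Before gelation one has the
usual moment equations $M_3'=3M_2M_3$ and $M_4'=4M_2M_4+3M_3^2$. They
give
\[
M_2[h_\ell(\tau)]=1,\qquad M_3[h_\ell(\tau)]=e^\tau,\qquad
M_4[h_1(\tau)-h_2(\tau)]=e^\tau\Delta .
\]
Thus $F_\tau=\B[z(h_1(\tau)-h_2(\tau))]$ satisfies
$\lambda^{-3}F_\tau(\lambda)\to e^\tau\Delta/6$ as $\lambda\to0$. If the
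contraction held for all $\kappa\in(2,3)$,
Proposition~\ref{prop:finite} would yield
$|F_\tau(\lambda)|\leq\lambda^\kappa M_{\kappa+1}[n_1(0)+n_2(0)]$.
Letting $\kappa\uparrow3$ and then $\lambda\to0$, we would obtain
$e^\tau|\Delta|\leq6M_4[n_1(0)+n_2(0)]$ for all $\tau\geq0$, which is
impossible.
\end{nb}

\begin{thebibliography}{9}

\bibitem{CLT}
J.~A. Ca\~nizo, B.~Lods and S.~Throm,
\emph{Contractivity for Smoluchowski's coagulation equation with solvable
kernels}, arXiv:2003.11848 (2020).

\bibitem{CMM}
J.~A. Ca\~nizo, S.~Mischler and C.~Mouhot,
\emph{Rate of convergence to self-similarity for Smoluchowski's
coagulation equation with constant coefficients},
SIAM J. Math. Anal. \textbf{41} (2010), 2283--2314.

\bibitem{CT}
J.~A. Carrillo and G.~Toscani,
\emph{Contractive probability metrics and asymptotic behavior of
dissipative kinetic equations},
Riv. Mat. Univ. Parma (7) \textbf{6} (2007), 75--198.

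\bibitem{DLP}
P.~Degond, J.-G. Liu and R.~L. Pego,
\emph{Coagulation-fragmentation model for animal group-size statistics},
J. Nonlinear Sci. \textbf{27} (2017), 379--424.

\bibitem{Dra}
R.~L. Drake,
\emph{A general mathematical survey of the coagulation equation},
in Topics in Current Aerosol Research, Part~2 (G.~M. Hidy and
J.~R. Brock, eds.), Pergamon, 1972.

\bibitem{MP04}
G.~Menon and R.~L. Pego,
\emph{Approach to self-similarity in Smoluchowski's coagulation
equations},
Comm. Pure Appl. Math. \textbf{57} (2004), 1197--1232.

\bibitem{MP06}
G.~Menon and R.~L. Pego,
\emph{Dynamical scaling in Smoluchowski's coagulation equations: uniform
convergence},
SIAM Rev. \textbf{48} (2006), 745--768.

\bibitem{Sri}
R.~Srinivasan,
\emph{Rates of convergence for Smoluchowski's coagulation equations},
SIAM J. Math. Anal. \textbf{43} (2011), 1835--1854.

\bibitem{TV}
H.~V. Tran and T.-S. Van,
\emph{Coagulation-fragmentation equations with multiplicative coagulation
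kernel and constant fragmentation kernel}, arXiv:1910.13424 (2019).

\end{thebibliography}

\end{document}
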